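\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[left=1.2in,right=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[A sharp structure condition for quadratic systems]{A sharp structure condition for quasilinear parabolic systems and FBSDEs of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

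\begin{abstract}
We prove H\"older estimates, gradient estimates and global well-posedness for systems of $n$ quasilinear parabolic equations with quadratic growth in the gradient, under a one-sided structure condition which is strictly weaker than that of Bensoussan and Frehse. The condition is optimal among growth conditions: in space dimension $d\ge\max\{3,n-1\}$, every purely quadratic nonlinearity which violates it generates a system with a bounded solution whose gradient blows up in finite time. We also solve the corresponding forward-backward stochastic differential equations, with uniqueness among all solutions whose backward component is bounded. When $d=1$ the volatility may depend on $Z$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{pde}
\begin{cases}
\partial_t u^i+\tr\big(a(t,x,u,Du)D^2u^i\big)+f^i(t,x,u,Du)=0, &(t,x)\in(0,T)\times\R^d,\\
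u^i(T,x)=g^i(x), & x\in\R^d,
\end{cases}
\end{equation}
for $i=1,\dots,n$. The matrix $a=\frac12\sigma\sigma^T$ is uniformly elliptic, and may depend on $Du$ only when $d=1$. The driver $f=f(t,x,y,p)$ grows quadratically in $p$. For a single equation, a bound on $u$ yields a bound on $Du$. For systems this is false unless $f$ has some structure, and our aim is to determine which structure is needed.

The probabilistic counterpart of \eqref{pde} is the forward-backward stochastic differential equation (FBSDE)
\begin{equation}\label{fbsde}
\begin{cases}
dX_t=H(t,X_t,Y_t,Z_t)\,dt+\Sigma(t,X_t,Y_t,Z_t)\,dB_t, &X_0=x_0,\\
dY_t=-F(t,X_t,Y_t,Z_t)\,dt+Z_t\,dB_t, &Y_T=g(X_T).
\end{cases}
\end{equation}
In the four-step scheme of \cite{MPY} one defines $\sigma$ and $f$, as functions of $(t,x,y,p)$, by
\begin{equation}\label{translate}
\sigma=\Sigma(t,x,y,p\sigma),\qquad f=F(t,x,y,p\sigma)+pH(t,x,y,p\sigma),
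\end{equation}
and looks for a solution of the form $Y_t=u(t,X_t)$, $Z_t=(Du\,\sigma)(t,X_t)$.

\subsection{Related literature and motivation}
Bounded solutions of quadratic systems can become singular, as the examples of Struwe \cite{Str} and Chang, Ding and Ye \cite{CDY} show. In the semilinear case $a=a(t,x)$, Bensoussan and Frehse \cite{BF} found a triangular structure which prevents this. Xing and \v Zitkovi\'c \cite{XZ} replaced it by the existence of a Lyapunov function. Both arguments use hole-filling and Gaussian bounds, and such bounds are not available for non-divergence operators with rough coefficients. One-sided bounds on the components of $f$ and on their sum occur in \cite{BuF}, on regular solutions of elliptic Bellman systems, and in \cite{BBF}, on weak solutions. These works also have a linear principal part. For the non-Markovian theory, which we do not address, see \cite{FHT} and its references.

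For $a=a(t,x,u)$, Lipschitz FBSDEs were solved by Delarue \cite{Del}. The closest work to ours is that of Jackson \cite{J}, and we know of no later improvement of it. He proves H\"older and gradient estimates under the Bensoussan--Frehse condition
\begin{equation}\label{BF}\tag{$H_{\rm BF}$}
|f^i(t,x,y,p)|\le C\Big(1+|p^i||p|+\sum_{j<i}|p^j|^2+|p|^{2-\epsilon}\Big),
\end{equation}
and global existence when an a-priori boundedness condition is added. He also treats $a=a(t,x,u,Du)$ for $d=1$ and Lipschitz $f$. Two questions are left open there: solving \eqref{fbsde} when $d=1$ and $\Sigma$ depends on $z$ \cite[Remark 1.1]{J}, and uniqueness for \eqref{fbsde} when $Z$ is not assumed bounded \cite[Remark 2.14]{J}.

\subsection{Our results}
We replace \eqref{BF} by a condition \eqref{HS} which bounds $\nu\cdot f$ from above only, for finitely many directions $\nu$ arranged in blocks. We prove the following.
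\begin{enumerate}
\item Under \eqref{HS}, or under a more general Lyapunov condition, bounded solutions satisfy H\"older and gradient estimates (Theorems \ref{thm.holder} and \ref{thm.grad}). The H\"older exponent does not depend on $f$ or on $\|u\|_\infty$.
\item These estimates give global well-posedness (Theorem \ref{thm.exist}), with no regularity of $f$ in $(t,x)$. In particular, \eqref{BF} can be deleted from the existence theorems of \cite{J} whenever the drift in their a-priori boundedness condition grows linearly (Corollary \ref{cor}).
\item Condition \eqref{HS} is sharp (Theorem \ref{thm.sharp}). Consider any class of drivers which, like \eqref{BF}, is stable under non-negative combinations, linear maps of the gradient variables and the addition of drifts. If $d\ge\max\{3,n-1\}$ and the class contains one purely quadratic, locally Lipschitz driver violating \eqref{HS}, then it contains a driver with finite-time blow-up.
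\item Theorem \ref{thm.fbsde} answers both questions from \cite{J}, the first under the assumption that the first equation in \eqref{translate} has a unique, locally Lipschitz solution.
\end{enumerate}
The sharpness statement concerns classes of drivers. We do not decide whether a single given driver produces blow-up, nor what the optimal condition is when $d<\max\{3,n-1\}$.

The H\"older estimate develops an idea of Caffarelli \cite{Caf}, who applied the weak Harnack inequality to convex functions of the solution under a smallness condition; see \cite{BDS} for a parabolic version. We apply it to a family of Lyapunov functions which separates points, a notion related to Kendall's convex geometry \cite{Ken}. The family is built from iterated exponentials, as in \cite{BF,XZ}. The step from H\"older to gradient bounds is a classical interpolation. The use of Krylov's estimate for uniqueness follows \cite{DG}.

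\subsection{Organization of the paper}
Section \ref{sec.results} contains the assumptions and main results. Section \ref{sec.prelim} recalls linear estimates and constructs Lyapunov functions. The a-priori estimates are proved in Section \ref{sec.apriori}, existence and uniqueness in Section \ref{sec.exist}, and blow-up in Section \ref{sec.blowup}.

\subsection{Notation and conventions}
Gradients are matrices $p\in\R^{n\times d}$, with rows $p^i$ and column space $\ran p\subset\R^n$. All data are Borel, and we always assume
\begin{equation}\label{ell}
\lambda I\le a\le\lambda^{-1}I
\end{equation}
for a fixed $\lambda\in(0,1]$. Constants may depend on $n,d,T,\lambda$. We set $Q_r(t,x)=[t,t+r^2)\times B_r(x)$, write $\osc_Qu$ for the diameter of $u(Q)$, and write $[u]_\alpha$ for the H\"older seminorm in the distance $|x-x'|+|t-t'|^{1/2}$. The symbol $\E_t$ denotes conditional expectation at time $t$.

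Fix $q=2d+4$. A \textbf{solution on $[t_0,T]$} is a bounded continuous function $u$ on $[t_0,T]\times\R^d$, with $Du$ bounded and $u\in W^{1,2}_{q,\rm loc}([t_0,T)\times\R^d)$, which satisfies the equation almost everywhere and the terminal condition. Then $Du$ is continuous for $t<T$. Given a solution, $L$ denotes the linear operator $\partial_t+\tr(a(t,x,u,Du)D^2)$.

\section{Assumptions and main results}\label{sec.results}

\subsection{Assumptions related to \eqref{pde}}
The structure condition is the following. For each $c>0$ there are finite families $\cA_1,\dots,\cA_m$ of vectors in $\R^n$, \emph{each summing to zero and together spanning $\R^n$}, and constants $C_0$ and $(C_\eta)_{\eta>0}$, such that
\begin{equation}\label{HS}\tag{$H_{\rm S}$}
\nu\cdot f(t,x,y,p)\le C_0|\nu^Tp||p|+\eta|p|^2+C_\eta\Big(1+\sum_{\nu'\in\cA_1\cup\dots\cup\cA_{j-1}}|(\nu')^Tp|^2\Big)
\end{equation}
for all $j$, $\nu\in\cA_j$, $\eta>0$ and $(t,x,y,p)$ with $|y|\le c$. Condition \eqref{BF} implies \eqref{HS} with $\cA_j=\{e_j,-e_j\}$.

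The estimates only use a consequence of \eqref{HS}, which we state for a compact set $K\subset\R^n$.
\begin{equation}\label{HL}\tag{$H_{\rm Ly}$}
\left\{\parbox{.84\textwidth}{
1) $|f(t,x,y,p)|\le C_f(1+|p|^2)$ for $y\in K$, where $C_f>0$.\\
2) For each ordered pair $y_0\ne y_1$ in $K$ there are $h\in C^2(\R^n)$ and $k\ge0$ such that $h(y_1)>h(y_0)$ and, for all $(t,x,y,p)$ with $y\in K$,\\[3pt]
\hspace*{1.5cm}$\tr\big(D^2h(y)\,p\,a\,p^T\big)-Dh(y)\cdot f\ge|p|^2-k$.}\right.
\end{equation}
We call such an $h$ a Lyapunov function. If $u$ is a solution with values in $K$, then $Lh(u)\ge-k$.

\begin{remark}
Suppose that $f$ has quadratic growth and does not depend on $y$. If $h$ is a $2c$-Lyapunov function in the sense of \cite{XZ}, with $k$ bounded, then multiples of $h(\cdot-y_0)+\eps|\cdot-y_0|^2$, for small $\eps$, verify \eqref{HL} on $\bar B_c$.
\end{remark}

The regularity assumption is local in $(y,p)$.
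\begin{equation}\label{HR}\tag{$H_{\rm Lip}$}
\left\{\parbox{.84\textwidth}{
1) On each set $\{|y|,|p|\le R\}$, $f$ is bounded and Lipschitz in $(y,p)$, and $\sigma$ is Lipschitz in $(x,y,p)$, uniformly in the other variables.\\
2) $g$ is bounded and Lipschitz.\\
3) If $\sigma$ depends on $p$, then $d=1$ and $Dg$ is Lipschitz.}\right.
\end{equation}
The last assumption is only used to bound $\|u\|_\infty$, and contains the condition of the same name in \cite{J}.
\begin{equation}\label{HA}\tag{$H_{\rm AB}$}
\left\{\parbox{.84\textwidth}{
For a constant $M$ and an increasing function $\kappa$, either\\
1) $\nu\cdot f\le M(1+|y|)+\kappa(|y|+|p|)|\nu^Tp|$ for all $\nu$ in a finite set which positively spans $\R^n$, or\\
2) $y\cdot f\le M(1+|y|^2+|y||p|)+\kappa(|y|+|p|)|y^Tp|$.}\right.
\end{equation}

\subsection{Statement of the results for \eqref{pde}}

\begin{proposition}\label{prop.lyap}
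Condition \eqref{HS} implies \eqref{HL} on every closed ball.
\end{proposition}

\begin{theorem}\label{thm.holder}
There is $\alpha_0=\alpha_0(n,d,\lambda)\in(0,1)$ with the following property. Suppose that \eqref{HL} holds on $K$, and that $g$ is $\beta$-H\"older with $\beta\in(0,1]$. Then every solution on $[t_0,T]$ with values in $K$ satisfies
\[
[u]_\alpha\le C,\qquad\alpha=\min\{\alpha_0,\beta\},
\]
where $C$ depends only on $K$, $\beta$, $[g]_\beta$ and the constants and functions in \eqref{HL}. No regularity of $\sigma$ is required.
\end{theorem}

\begin{theorem}\label{thm.grad}
Suppose that \eqref{HR} holds and that \eqref{HL} holds on $K$. Then every solution on $[t_0,T]$ with values in $K$ satisfies $\|Du\|_\infty\le C$, where $C$ does not depend on $u$ or $t_0$.
\end{theorem}

\begin{theorem}\label{thm.exist}
Under \eqref{HR} there is at most one solution on any interval $[t_0,T]$. Suppose in addition that \eqref{HL} holds on a compact set which contains the values of all solutions on all such intervals. Then there is a solution on $[0,T]$. In particular, \eqref{pde} has a unique solution on $[0,T]$ under \eqref{HR}, \eqref{HS} and \eqref{HA}.
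\end{theorem}

If $\sigma$ and $f$ are also locally H\"older in all variables, interior Schauder estimates show that the solution is classical.

\begin{corollary}\label{cor}
Suppose that \eqref{HR} holds, and that
\[
\nu\cdot f(t,x,y,p)\le M\big(1+|y|+|\nu^Tp||p|\big)
\]
for all $\nu$ in a finite set which positively spans $\R^n$. Then \eqref{pde} has a unique solution on $[0,T]$.
\end{corollary}

Indeed, suitable positive multiples of these vectors sum to zero, so \eqref{HS} holds with $m=1$, and \eqref{HA} is immediate.

\begin{example}
Let $n\ge3$ and $0<\theta<\frac12$, take indices modulo $n$, and set
\[
f^i(p)=\tfrac12|p^i|^2-\theta|p^{i+1}|^2-p^i\cdot\textstyle\sum_jp^j.
\]
This is the Hamiltonian of a game with drift $\sum_j\alpha^j$ in which player $i$ has running cost $\frac12|\alpha^i|^2-\theta|\alpha^{i+1}|^2$. Corollary \ref{cor} applies with the vectors $e_1,\dots,e_n,-\sum_ie_i$.

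Condition \eqref{BF} fails in all linear coordinates. Otherwise there would be $\nu\neq0$ such that the form $\sum_jc_jx_j^2$, with $c_j=\frac12\nu_j-\theta\nu_{j-1}$, vanishes on $\nu^\perp$. If $\nu_j=0$, then $c_j=0$ and so $\nu_{j-1}=0$. Hence no $\nu_j$ vanishes, and $c_i/\nu_i^2=-c_j/\nu_j^2$ for $i\ne j$. Since $n\ge3$, all $c_j$ vanish, which forces $(2\theta)^n=1$.
\end{example}

\subsection{Sharpness of \eqref{HS}}
Call $F:\R^{n\times d}\to\R^n$ \textbf{purely quadratic} if it is locally Lipschitz and $F(sp)=s^2F(p)$ for $s\ge0$. Let $\cD(F)$ be the class of drivers
\[
f(t,x,y,p)=\sum_{k=1}^N\alpha_k\,F(p\rho_k)+|p|\,p\,b,
\]
where the $\rho_k\in\R^{d\times d}$ are constant, and $\alpha_k\ge0$ and $b\in\R^d$ are bounded functions of $(t,x,y,p)$. If $F$ satisfies \eqref{BF} or \eqref{HS}, then so does every member of $\cD(F)$.

\begin{theorem}\label{thm.sharp}
Let $F$ be purely quadratic and $d\ge\max\{3,n-1\}$. Exactly one of the following holds.
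\begin{enumerate}
\item[(a)] $F$ satisfies \eqref{HS}, so that Theorems \ref{thm.holder} and \ref{thm.grad} apply to every $f\in\cD(F)$.
\item[(b)] There are $g\in C_b^\infty$ and a continuous $f=f(t,y,p)\in\cD(F)$ with
\begin{equation}\label{lipf}
\begin{aligned}
|f(t,y,p)-f(t,y',p)|&\le C|p|^2|y-y'|,\\
|f(t,y,p)-f(t,y,p')|&\le C(|p|+|p'|)|p-p'|,
\end{aligned}
\end{equation}
such that \eqref{pde}, with $a=I$, has a solution $u$ on $[t_0,T]$ for every $t_0>0$, which is smooth and bounded on $(0,T]\times\R^d$ and satisfies $\|Du(t,\cdot)\|_\infty\ge c/t$ for some $c>0$. There is then no solution on $[0,T]$.
\end{enumerate}
\end{theorem}

Adding space variables on which $F$ does not depend has no effect on \eqref{HS}. So, for any purely quadratic $F$, condition \eqref{HS} is necessary and sufficient to exclude (b) in all dimensions at once. The bounds \eqref{lipf} are the Lipschitz bounds assumed in \cite{J}.

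\subsection{Application to the FBSDE \eqref{fbsde}}
We assume that $\Sigma$ is invertible and that $z\mapsto z\,\Sigma^{-1}(t,x,y,z)$ is a bijection of $\R^{n\times d}$ for each $(t,x,y)$. Then \eqref{translate} defines $\sigma$ and $f$ uniquely.

\begin{theorem}\label{thm.fbsde}
Suppose that $\sigma,f,g$ satisfy \eqref{ell}, \eqref{HR}, \eqref{HA}, and \eqref{HL} on every closed ball. Suppose also that for each $c$ there is $C_c$ with $|H|\le C_c(1+|z|)$ for $|y|\le c$. Then \eqref{fbsde} has a solution, adapted to the Brownian filtration, with $Y$ and $Z$ bounded. It is the only solution for which $Y$ is bounded and $\int_0^T|Z_t|^2dt<\infty$ almost surely.
\end{theorem}

\begin{remark}
Given the bound on $H$, conditions \eqref{HS} and \eqref{HA} pass from $F$ to $f$. If $\Sigma$ does not depend on $z$, then $\sigma=\Sigma$. If $d=1$, suppose that $\Sigma$ is bounded between positive constants, is $C^1$ in $(x,y,z)$ with bounded derivatives, and satisfies $\Sigma-z\cdot D_z\Sigma\ge c>0$. Then $z\mapsto z/\Sigma$ is a bijection of each ray, and the implicit function theorem shows that $\sigma$ has the regularity required in \eqref{HR}.
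\end{remark}

\section{Preliminaries}\label{sec.prelim}

\subsection{Linear equations}
Here $L=\partial_t+\tr(a(t,x)D^2)$, where $a$ is Borel and satisfies \eqref{ell}. Functions are continuous and locally in $W^{1,2}_q$. We use five standard facts.

\medskip\noindent\textbf{(L1) Growth lemma} \cite{KS}, \cite[Ch.~VII]{Lie}. Let $Q^*=(t+2r^2,t+3r^2)\times B_r(x)$. Suppose that $v\ge0$ and $Lv\le0$ in $Q_{2r}(t,x)$, and that $v\ge1$ on a subset of $Q^*$ of measure at least $\vartheta|Q^*|$, where $\vartheta>0$. Then $v\ge c(d,\lambda,\vartheta)>0$ on $Q_r(t,x)$.

\medskip\noindent\textbf{(L2) Maximum principle} \cite[Ch.~VII]{Lie}. It holds on cylinders, and on strips for subsolutions bounded above, also in the presence of a bounded first-order term. By concavity,
\[
\Phi_\beta(t,x)=\big(|x|^2+2d\lambda^{-1}(T-t)\big)^{\beta/2},\qquad0<\beta\le1,
\]
satisfies $L\Phi_\beta\le0$. Hence, if $v$ is bounded and $Lv\ge-A$ on a strip, with $A\ge0$, then
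\begin{equation}\label{barrier}
v(t,x)\le v(T,x_0)+[v(T,\cdot)]_\beta\,\Phi_\beta(t,x-x_0)+A(T-t).
\end{equation}

\medskip\noindent\textbf{(L3) Interior estimates.} There are $\delta_0,\alpha_1,C>0$, depending only on $d,\lambda$, with the following property. Put $E=r^{-1}\osc_{Q_{2r}}v+r\|Lv\|_{L^\infty(Q_{2r})}$. If
\begin{equation}\label{smallosc}
|a(s,x)-a(s,x')|\le\delta_0\quad\text{for }(s,x),(s,x')\in Q_{2r},
\end{equation}
then
\begin{align}
r\Big(\fint_{Q_r}|\partial_tv|^q+|D^2v|^q\Big)^{1/q}&\le CE,\label{W2q}\\
\|Dv\|_{L^\infty(Q_r)}+r^{\alpha_1}[Dv]_{\alpha_1;Q_r}&\le CE.\label{C1a}
\end{align}
See \cite[Ch.~5]{Kry08} and \cite[Lemma II.3.3]{LSU}. If $d=1$, then \eqref{C1a} holds without \eqref{smallosc}. This is Kruzhkov's estimate \cite{Kru}, which rests on the fact that $Dv$ solves an equation in divergence form.

\medskip\noindent\textbf{(L4) Solvability.} Suppose that, for each $\delta>0$, $a$ is uniformly continuous in $x$, uniformly for $t\le T-\delta$. Let $\varphi$ be bounded and $g$ be bounded and Lipschitz. Then $Lv=\varphi$, $v(T,\cdot)=g$ has a unique bounded solution. This follows from (L2) and (L3) by mollifying the data.

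\medskip\noindent\textbf{(L5) Krylov's estimate} \cite[Ch.~2]{Kry80}. Let $dX_t=\sigma_t\,dB_t$, where $\frac12\sigma_t\sigma_t^T$ satisfies \eqref{ell}. Then It\^o's formula holds along $X$ for functions in $W^{1,2}_{q,\rm loc}$, also if $X$ has a bounded drift. Moreover,
\begin{equation}\label{krylov}
\E_s\int_s^{s+r^2}|\varphi(t,X_t)|\,dt\le Cr^2\sup_x\Big(\fint_{Q_r(s,x)}|\varphi|^{d+1}\Big)^{1/(d+1)}.
\end{equation}
To obtain this form, apply the usual estimate between successive exits from balls of radius $r$. The expected number of exits in $[s,s+r^2]$ is at most $2d/\lambda$.

\subsection{Lyapunov functions}

\begin{proof}[Proof of Proposition \ref{prop.lyap}]
Fix $c$. Each block sums to zero, so the upper bounds in \eqref{HS} give $|\nu\cdot f|\le C(1+|p|^2)$ for every $\nu\in\bigcup_j\cA_j$. These vectors span $\R^n$, which proves part 1) of \eqref{HL}.

Let $\cR$ be the compact set of all $(y,a,p,v)$ such that $|y|\le c$, $a$ is symmetric and satisfies \eqref{ell}, $|p|=1$, $|v|\le C_f$, and
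\[
\nu\cdot v\le C_0|\nu^Tp|+\eta+C_\eta\sum_{\nu'\in\cA_1\cup\dots\cup\cA_{j-1}}|(\nu')^Tp|^2\qquad\text{for all }j,\ \nu\in\cA_j,\ \eta>0.
\]
It contains every limit point of $(y,a,p/|p|,f/|p|^2)$ as $|p|\to\infty$. For $h\in C^2$ set
\[
\cL h(y,a,p,v)=\tr\big(D^2h(y)\,p\,a\,p^T\big)-Dh(y)\cdot v.
\]
If $\cL h>0$ on $\cR$, then by compactness a positive multiple of $h$ is a Lyapunov function. Given $y_0\neq y_1$, we construct such an $h$ with $h(y_1)>h(y_0)$.

List the vectors block by block as $\nu_1,\dots,\nu_N$. Let $k_*$ be the first index with $\nu_{k_*}\cdot(y_1-y_0)\ne0$. Since the block of $\nu_{k_*}$ sums to zero, we may order it so that $\nu_{k_*}\cdot(y_1-y_0)>0$. Put
\[
\cR_k=\cR\cap\{\nu_1^Tp=\dots=\nu_k^Tp=0\}.
\]
Then $\cR_0=\cR$ and $\cR_N=\emptyset$. Letting $\eta\to0$ gives
\begin{equation}\label{good}
\nu_k\cdot v\le C_0|\nu_k^Tp|\quad\text{on }\cR_{k-1}.
\end{equation}

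Starting from $h_N=0$, we construct smooth functions $h_k$ such that
\begin{equation}\label{ind}
\cL h_k>C_0|(Dh_k)^Tp|\quad\text{on }\cR_k.
\end{equation}
Suppose that $h_k$ is given. By compactness, \eqref{ind} persists on $\cR_{k-1}\cap\{|\nu_k^Tp|\le\delta\}$ for some $\delta>0$. Set $\psi(y)=\nu_k\cdot y+\eps h_k(y)$, where $\eps>0$ and $\eps|Dh_k|\le\delta$ on $\bar B_c$. At a point of $\cR_{k-1}$ where $(D\psi)^Tp=0$, we have $|\nu_k^Tp|=\eps|(Dh_k)^Tp|\le\delta$. So \eqref{good} gives, at such a point,
\[
\cL\psi=-\nu_k\cdot v+\eps\cL h_k\ge\eps\big(\cL h_k-C_0|(Dh_k)^Tp|\big)>0.
\]
Now let $h_{k-1}=e^{\mu\psi}$. Then
\[
\cL h_{k-1}-C_0|(Dh_{k-1})^Tp|\ge\mu e^{\mu\psi}\Big(\cL\psi-C_0|(D\psi)^Tp|+\mu\lambda|(D\psi)^Tp|^2\Big).
\]
By compactness again, this is positive on $\cR_{k-1}$ for large $\mu$, which completes the induction.

At the step $k=k_*$, take $\eps$ so small that $\psi(y_1)>\psi(y_0)$. Then $h_{k_*-1}(y_1)>h_{k_*-1}(y_0)$. The remaining steps preserve this inequality, because $\nu_k\cdot(y_1-y_0)=0$ for $k<k_*$. Thus $h=h_0$ is as required.
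\end{proof}

\section{Proofs of the a-priori estimates}\label{sec.apriori}

\subsection{The H\"older estimate}
We say that $h_1,\dots,h_N$ are \textbf{$(\delta,\gamma)$-separating} on $K$ if, whenever $y_0,y_1\in K$ and $|y_0-y_1|\ge\delta$, there is $i$ with $h_i(y_1)\ge h_i(y_0)+\gamma$. Such pairs form a compact set. So under \eqref{HL}, for each $\delta>0$, some finite family of Lyapunov functions is $(\delta,\gamma)$-separating for some $\gamma>0$.

\begin{lemma}\label{lem.shrink}
Let $h_1,\dots,h_N\in C^2$ be $(\delta,\gamma)$-separating and bounded by $M$ on $K$. There are $\theta\in(0,\frac14]$ and $\eps_0>0$, depending only on $d,\lambda,N,M,\gamma$, such that the following holds. If $v:Q_R(t,x)\to K$ satisfies $Lh_i(v)\ge-k$ for all $i$, and $0\le kR^2\le\eps_0$, then $\osc_{Q_{\theta R}(t,x)}v\le2\delta$.
\end{lemma}

\begin{proof}
Put $m_i(r)=\sup_{Q_r}h_i(v)$. Suppose that $2r\le R$ and $\osc_{Q_{2r}}v>2\delta$. Then every value of $v$ on $Q^*$ is at distance at least $\delta$ from another value of $v$ on $Q_{2r}$. So at each point of $Q^*$ there is $i$ with $h_i(v)\le m_i(2r)-\gamma$. One index $i$ works on a subset of measure at least $|Q^*|/N$. Apply (L1) to $\gamma^{-1}$ times the non-negative supersolution
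\[
(s,x')\mapsto m_i(2r)-h_i(v(s,x'))+k(t+4r^2-s).
\]
With $c=c(d,\lambda,1/N)$ and $\eps_0=c\gamma/2$, we obtain
\[
m_i(r)\le m_i(2r)-c\gamma+4kr^2\le m_i(2r)-c\gamma/2.
\]
All the $m_j$ are non-decreasing, and their sum lies in $[-NM,NM]$. Hence this can happen for at most $4NM/(c\gamma)$ of the radii $r=2^{-l}R$, $l\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.holder}]
\emph{Step 1: small oscillations decay.} Let $\eps=1/(8\sqrt n)$, and consider the $2n$ functions
\[
h_i^\pm(y)=\pm y^i+\eps|y|^2.
\]
On the closed unit ball they are $(\frac14,\eps)$-separating, and $|h_i^\pm|,|Dh_i^\pm|\le2$. Set $\omega_0=\eps\lambda/C_f$. Suppose that $|u-\bar u|\le\omega\le\omega_0$ on some region, for a constant vector $\bar u$. There $v=(u-\bar u)/\omega$ satisfies $|Lv|\le C_f(\omega^{-1}+\omega|Dv|^2)$, and so
\begin{equation}\label{sub}
Lh_i^\pm(v)\ge2\eps\lambda|Dv|^2-2|Lv|\ge-2C_f/\omega.
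\end{equation}
Let $\theta,\eps_0$ be the constants of Lemma \ref{lem.shrink} for this family. They depend only on $n,d,\lambda$. If $Q_R\subset[t_0,T)\times\R^d$ and
\begin{equation}\label{start}
\osc_{Q_R}u\le\omega\le\omega_0,\qquad2C_fR^2\le\eps_0\omega,
\end{equation}
the lemma gives $\osc_{Q_{\theta R}}u\le\omega/2$. So \eqref{start} also holds for $(\theta R,\omega/2)$. Defining $\alpha_0$ by $\theta^{\alpha_0}=\frac12$ and iterating, we get
\begin{equation}\label{decay}
\osc_{Q_r}u\le2\omega(r/R)^{\alpha_0}\quad\text{for }r\le R.
\end{equation}

\emph{Step 2: the terminal time.} Fix Lyapunov functions $h_1,\dots,h_N$ which are $(\omega_0/2,\gamma)$-separating on $K$, with a common constant $k$. By \eqref{barrier},
\[
h_i(u(t,x))\le h_i(g(x_0))+C\Phi_\beta(t,x-x_0)+k(T-t).
\]
By separation, there is $r_1>0$, independent of $x_0$, such that $|u(t,x)-g(x_0)|\le\omega_0$ when $T-t\le r_1^2$ and $|x-x_0|\le r_1$.

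On this cylinder \eqref{sub} holds with $\bar u=g(x_0)$ and $\omega=\omega_0$. We have $h_i^\pm(v)\le C|x-x_0|^\beta$ at time $T$, and $h_i^\pm(v)\le2$ on the lateral boundary. The maximum principle gives
\[
\pm v^i\le h_i^\pm(v)\le C\Phi_\beta(t,x-x_0)+C(T-t).
\]
Since $u$ is bounded, $|u(t,x)-g(x_0)|\le C\Phi_\beta(t,x-x_0)$ everywhere. With cylinders cut off at time $T$, it follows that for some $C_1\ge1$,
\begin{equation}\label{term}
\osc_{Q_r(t,x)}u\le C_1r^\beta\quad\text{whenever }r\ge\sqrt{T-t}.
\end{equation}

\emph{Step 3: conclusion.} Choose $r_2\in(0,1]$ with $C_1r_2^\beta\le\omega_0$ and $2C_fr_2\le\eps_0$. Fix $(t,x)$. If $R=\sqrt{T-t}\le r_2$, then \eqref{start} holds with $\omega=C_1R^\beta$. So \eqref{decay} and \eqref{term} give $\osc_{Q_r(t,x)}u\le2C_1r^\alpha$ for $r\le1$.

If $\sqrt{T-t}>r_2$, apply Lemma \ref{lem.shrink} to $u$ and the family of Step 2. It gives a radius $R>0$, independent of $(t,x)$ and $u$, for which \eqref{start} holds with $\omega=\omega_0$. Then \eqref{decay} applies. In all cases $\osc_{Q_r(t,x)}u\le Cr^\alpha$ for every $r>0$, which proves the theorem.
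\end{proof}

The proof did not use the boundedness of $Du$.

\subsection{The gradient bound}

\begin{lemma}\label{lem.grad}
Let $v$ be bounded and $\R^n$-valued, with $|Lv|\le A$ on $[t_0,T)\times\R^d$ and $v(T,\cdot)=g$ Lipschitz. Suppose that $d=1$, or that \eqref{smallosc} holds on all cylinders of radius at most $r_0$. Then for $0<r\le r_0$ and $t<T$,
\[
|Dv(t,x)|\le C_*\Big(\|Dg\|_\infty+rA+r^{\alpha-1}[v]_\alpha1_{\{T-t>r^2\}}\Big),\qquad C_*=C_*(n,d,\lambda).
\]
\end{lemma}

\begin{proof}
Apply \eqref{C1a} on $Q_\rho(t,x)$ with $\rho=\min\{r,\sqrt{T-t}\}$. If $T-t>r^2$, bound the oscillation by $C\rho^\alpha[v]_\alpha$. Otherwise \eqref{barrier} bounds it by $C(\rho\|Dg\|_\infty+\rho^2A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.grad}]
Let $N=\|Du\|_\infty$, and assume $N\ge1$. Then $|Lu|\le2C_fN^2$. Theorem \ref{thm.holder} gives $[u]_\alpha\le C$ with $\alpha=\alpha_0$. If $d\ge2$, it follows that $a(t,x,u(t,x))$ satisfies \eqref{smallosc} up to a radius $r_0$ which is independent of $u$ and $t_0$. If $d=1$, take $r_0=1$. Put $r=N^{-2/(2-\alpha)}$. If $r>r_0$, then $N$ is bounded. Otherwise Lemma \ref{lem.grad} gives
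\[
N\le C\big(1+N^{(2-2\alpha)/(2-\alpha)}\big),
\]
and the exponent is less than one.
\end{proof}

\section{Proofs of the existence and uniqueness results}\label{sec.exist}

\subsection{Two lemmas}

\begin{lemma}\label{lem.bounded}
Assume \eqref{HR}, and suppose in addition that $f$ is bounded and $\sigma$ is globally Lipschitz in $(x,y,p)$. Then there is a solution $u$ on $[0,T]$. Moreover, $u$ and $Du$ are uniformly continuous on $[0,T-\delta]\times\R^d$ for each $\delta>0$, and
\[
\limsup_{t\uparrow T}\|Du(t,\cdot)\|_\infty\le C_*\|Dg\|_\infty.
\]
\end{lemma}

\begin{proof}
Given $w$, consider the linear problem
\begin{equation}\label{lin}
\partial_tv^i+\tr\big(a(t,x,w,Dw)D^2v^i\big)+f^i(t,x,w,Dw)=0,\qquad v(T,\cdot)=g.
\end{equation}
Bounded drivers satisfy \eqref{HS}. So by (L2) and Theorem \ref{thm.holder}, a bounded solution satisfies $\|v\|_\infty+[v]_{\alpha_0}\le C_1$, with $C_1$ independent of $w$. If $w$ obeys the same bound, then either $d=1$ or \eqref{smallosc} holds up to a fixed radius. Lemma \ref{lem.grad} and \eqref{C1a} then give
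\[
\|Dv\|_\infty\le C_2,\qquad[Dv]_{\alpha_1;[0,T-\delta]\times\R^d}\le C_3(\delta)\quad\text{for all }\delta>0,
\]
again with constants independent of $w$.

Let $\mathcal K$ be the convex set of functions obeying these three bounds. It is compact for locally uniform convergence of $w$ on $[0,T]\times\R^d$ and of $Dw$ on $[0,T)\times\R^d$. By (L4), \eqref{lin} defines a map $\mathcal K\to\mathcal K$. This map is continuous: \eqref{W2q} allows us to pass to the limit in \eqref{lin} along subsequences, and the limit problem has a unique solution. The Schauder--Tychonoff theorem gives a fixed point. The last assertion is Lemma \ref{lem.grad} with $r=\sqrt{T-t}$.
\end{proof}

\begin{lemma}\label{lem.ident}
Assume \eqref{HR}, and let $u$ be a solution on $[t_0,T]$. On any filtered probability space with a Brownian motion $B$, let $(X,Y,P)$ be adapted processes on $[t_0,T]$, with $Y$ bounded and $\int|P_t|^2dt<\infty$, such that
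\[
dX_t=\sigma(t,X_t,Y_t,P_t)\,dB_t,\quad dY_t=-f(t,X_t,Y_t,P_t)\,dt+P_t\,dX_t,\quad Y_T=g(X_T).
\]
Suppose that $P$ is bounded, or that \eqref{HL} holds on every closed ball. Then $Y_t=u(t,X_t)$ for all $t$, and $P_t=Du(t,X_t)$ almost everywhere.
\end{lemma}

\begin{proof}
Constants may depend on $u$ and on the bounds for $Y$ and, in the first case, $P$. Since $Lu$ and $Du$ are bounded, \eqref{barrier} applied from an arbitrary terminal time shows that $[u]_1<\infty$. Let $\ell=1$ if $\sigma$ does not depend on $p$, and $\ell=2$ otherwise.

\emph{Step 1: integrability of $D^2u$.} We claim that for small $r$ and $s+4r^2\le T$,
\begin{equation}\label{hess}
\Big(\fint_{Q_r(s,x)}|D^2u|^{\ell(d+1)}\Big)^{1/(d+1)}\le C/r.
\end{equation}
If $\ell=1$, the coefficient of $L$ is Lipschitz in $x$, and \eqref{hess} follows from \eqref{W2q}.

If $\ell=2$, then $d=1$ and $q=6$. The function $v=u-g$ vanishes at time $T$ and $Lv$ is bounded, so $|v|\le C(T-t)$. By \eqref{C1a}, $|Dv|\le C\sqrt{T-t}$ and $Dv$ is H\"older for $t\le T-\delta$. Thus $Du$ is uniformly continuous in $x$, uniformly in $t$, and \eqref{smallosc} holds up to some radius $r_0$. Applying \eqref{W2q} to $v$ with radius $\rho=\frac12\min\{r_0,\sqrt{T-s}\}$ gives $\int_{Q_\rho(s,x)}|D^2u|^6\le C$. For $r\le\rho$ we deduce $\fint_{Q_r}|D^2u|^6\le Cr^{-3}$, and H\"older's inequality gives \eqref{hess}.

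Let $t<T'\le T$, with $T'-t$ small. Split $[t,T')$ at the times $s_0=t$, $s_{j+1}=s_j+r_j^2$, where $4r_j^2=T'-s_j$. By \eqref{krylov} and \eqref{hess},
\begin{equation}\label{hess2}
\E_t\int_t^{T'}|D^2u(s,X_s)|^\ell\,ds\le C\sum_jr_j\le C\sqrt{T'-t}.
\end{equation}

\emph{Step 2: smallness.} Put $\Delta_t=Y_t-u(t,X_t)$ and $\Pi_t=P_t-Du(t,X_t)$. Suppose that $\Delta_{T'}=0$ for some deterministic $T'\le T$. We claim that for each $\delta>0$ there is $\tau>0$, independent of $T'$, such that $|\Delta|\le\delta$ on $I=[T'-\tau,T']\cap[t_0,T]$.

If $P$ is bounded, then $|Y_t-\E_tu(T',X_{T'})|\le C\tau$, and the claim follows from $[u]_1<\infty$. Otherwise take $(\delta,\gamma)$-separating Lyapunov functions $h_i$ on a ball containing the values of $Y$ and $u$. Each $h_i(Y_t)+kt$ is a bounded submartingale, so for $t\in I$,
\[
h_i(Y_t)\le\E_t\,h_i(u(T',X_{T'}))+k\tau\le h_i(u(t,X_t))+C_\delta\sqrt\tau.
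\]
For $C_\delta\sqrt\tau<\gamma$, separation gives the claim.

\emph{Step 3: contraction.} By It\^o's formula, $d\Delta_t=-\Gamma_t\,dt+\Pi_t\,dX_t$, where
\[
\Gamma^i=f^i(t,X,Y,P)-f^i(t,X,u,Du)+\tr\Big(\big[a(t,X,Y,P)-a(t,X,u,Du)\big]D^2u^i\Big).
\]
Use \eqref{HR} where $|\Pi|\le1$, and the bounds on $f$ and $a$ where $|\Pi|>1$. This gives
\[
|\Gamma|\le C\big(|\Delta|+|\Pi|+|\Pi|^2\big)+C\big(|\Delta|+(\ell-1)|\Pi|\big)|D^2u|.
\]
Choose $\delta$ with $2C\delta\le\lambda/2$. By Young's inequality, the drift of $|\Delta|^2$ on $I$ is at least
\[
2\lambda|\Pi|^2-2|\Delta||\Gamma|\ge\lambda|\Pi|^2-C|\Delta|^2\big(1+|D^2u|^\ell\big).
\]
Let $m$ be the essential supremum of $|\Delta|$ on $I$. Localization and \eqref{hess2} give
\[
|\Delta_t|^2+\lambda\,\E_t\int_t^{T'}|\Pi_s|^2ds\le C\sqrt\tau\,m^2,\qquad t\in I.
\]
After decreasing $\tau$, we conclude that $\Delta=0$ and $\Pi=0$ on $I$. Starting from $T'=T$, finitely many such steps cover $[t_0,T]$.
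\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm.exist}]
\emph{Uniqueness.} Let $u,u'$ be solutions. From any initial point, take a weak solution of $dX=\sigma(t,X,u',Du')\,dB$; one exists by \cite[Ch.~2]{Kry80}. Lemma \ref{lem.ident}, with $Y=u'(t,X)$ and $P=Du'(t,X)$, shows that $u=u'$ at that point.

\emph{Existence.} Let $K$ be the compact set in the statement. Choose $N$ larger than $\max_K|y|$, $\|g\|_\infty$, $C_*\|Dg\|_\infty$ and the constant in Theorem \ref{thm.grad}. In $\sigma$ and $f$, replace $y$ and $p$ by their projections onto the balls of radius $N$. Let $u$ be the solution of the modified system given by Lemma \ref{lem.bounded}. Then $|u|,|Du|\le N$ for $t$ near $T$. Let $[t_*,T)$ be the largest interval on which these bounds hold. There $u$ solves the original system. So it takes values in $K$, and Theorem \ref{thm.grad} applies. Both bounds therefore hold with a smaller constant, and uniform continuity forces $t_*=0$.

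\emph{The bound under \eqref{HA}.} Let $u$ be a solution on $[t_0,T]$. As $u$ and $Du$ are bounded, the terms containing $\kappa$ are first-order terms with bounded coefficients, and they do not affect the maximum principle. In case 1), we apply it to each $\nu\cdot u$. Since $|y|\le C\max_\nu\nu\cdot y$, we get
\[
\|u(t,\cdot)\|_\infty\le C\|g\|_\infty+C\int_t^T\big(1+\|u(s,\cdot)\|_\infty\big)\,ds.
\]
In case 2), $w=|u|^2$ satisfies
\[
Lw\ge2\lambda|Du|^2-2u\cdot f\ge-C(1+w)-\kappa(|u|+|Du|)\,|Dw|.
\]
In both cases Gronwall's lemma bounds $u$ independently of $t_0$. Proposition \ref{prop.lyap} now gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fbsde}]
By the previous proof, \eqref{pde} has a solution $u$ on $[0,T]$. Put $\bar\sigma=\sigma(t,x,u,Du)$ and $\bar H=H(t,x,u,Du\,\bar\sigma)$. Both are bounded. For $t\le T-\delta$, the matrix $\bar\sigma$ is non-degenerate and uniformly continuous in $x$, and $D\bar\sigma\in L^q_{\rm loc}$ with $q>d+2$. Under these conditions
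\begin{equation}\label{sde}
dX_t=\bar H(t,X_t)\,dt+\bar\sigma(t,X_t)\,dB_t,\qquad X_0=x_0,
\end{equation}
has a strong solution and pathwise uniqueness holds \cite{Ver,Zha}. The solution extends to time $T$ by continuity. By It\^o's formula and \eqref{translate}, the processes $X$, $Y=u(t,X)$ and $Z=(Du\,\bar\sigma)(t,X)$ solve \eqref{fbsde}.

Conversely, let $(X,Y,Z)$ be a solution with $Y$ bounded, and put $P=Z\Sigma^{-1}(t,X,Y,Z)$. Then $\Sigma(t,X,Y,Z)=\sigma(t,X,Y,P)$ and $dY=-f(t,X,Y,P)\,dt+P\,dX$. Let $h$ be a Lyapunov function on a ball containing the values of $Y$. For large $\mu$, the drift of $e^{\mu h(Y)}$ is at least
\[
\mu e^{\mu h}\Big(|P|^2-k-C|(Dh)^TP|(1+|P|)+\mu\lambda|(Dh)^TP|^2\Big)\ge\mu e^{\mu h}\Big(\tfrac12|P|^2-k-1\Big).
\]
Hence $\int P\,dB$ is a BMO martingale, and so is $\int\Sigma^{-1}H\cdot dB$. By \cite{Kaz}, its stochastic exponential, taken with the opposite sign, defines an equivalent measure. Under this measure $X$ has no drift. Lemma \ref{lem.ident} gives $Y=u(t,X)$ and $P=Du(t,X)$. So $X$ solves \eqref{sde}, and uniqueness follows.
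\end{proof}

\section{Proof of the blow-up result}\label{sec.blowup}

We first describe what the failure of \eqref{HS} means.

\begin{lemma}\label{lem.alt}
Suppose that a purely quadratic $F$ violates \eqref{HS}. Then there are a subspace $W\subset\R^n$ with $\dim W\ge2$, a unit vector $e\in W$ and $\eps>0$ such that:
\begin{enumerate}
\item[(i)] $F(z)\in W$ whenever $\ran z\subset W$;
\item[(ii)] for each non-zero $\nu\in W$ with $\nu\cdot e\le\eps|\nu|$, there is $z$ with $\ran z\subset W\cap\nu^\perp$ and $\nu\cdot F(z)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subspace $W$, let $G(W)$ be the set of unit vectors $\nu\in W$ such that $\nu\cdot F(z)\le0$ whenever $\ran z\subset W\cap\nu^\perp$. It is compact, because a strict inequality $\nu\cdot F(z)>0$ persists for nearby $\nu'$ and $z'=(I-\nu'(\nu')^T)z$.

Start with $W=\R^n$, which satisfies (i). If $0$ lies in the convex hull of $G(W)$, choose positive multiples of finitely many vectors of $G(W)$ which sum to zero. Take them as the next block, and let $W'$ be their orthogonal complement in $W$. If $\ran z\subset W'$, then the numbers $\nu\cdot F(z)$, for $\nu$ in the block, are non-positive and sum to zero. So they all vanish, and $W'$ satisfies (i).

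Each $\nu$ in the block obeys the inequality in \eqref{HS}. Indeed, let $\tilde p$ be obtained by projecting the columns of $p$ onto $W\cap\nu^\perp$. Then
\[
\nu\cdot F(p)\le\nu\cdot F(\tilde p)+C|p||p-\tilde p|\le C|p|\Big(|\nu^Tp|+\sum_{\nu'}|(\nu')^Tp|\Big),
\]
where $\nu'$ runs over the earlier blocks, and Young's inequality applies. Now replace $W$ by $W'$ and repeat.

Since \eqref{HS} fails, the procedure stops at some $W\neq\{0\}$ for which $0$ is not in the convex hull of $G(W)$. By separation, there are a unit vector $e\in W$ and $\eps>0$ with $\nu\cdot e>\eps$ on $G(W)$. This is (ii). Finally $\dim W\ge2$, since for a line $W$ both unit vectors belong to $G(W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
By Proposition \ref{prop.lyap} and Theorem \ref{thm.grad}, (a) excludes (b). Suppose that \eqref{HS} fails, and take $W,e,\eps$ from Lemma \ref{lem.alt}. Identify $W$ isometrically with $\R\times\R^m$ so that $e=(1,0)$. Then $1\le m\le n-1\le d$, and we write $\xi=(\xi',\xi'')\in\R^m\times\R^{d-m}$.

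We construct a stationary profile, concentrate it by solving a linear heat equation, and then show that the source term is a driver in $\cD(F)$.

\emph{Step 1: the profile.} Let $\mu\in C_c^\infty(B_1)$ be non-negative, radial and radially non-increasing, with $\mu(0)>0$. Define $W$-valued functions
\[
S_1(\xi)=(-1,\eps\xi'),\qquad S=\mu S_1,\qquad U=\int_0^\infty e^{\tau\Delta}S\,d\tau=(-\Delta)^{-1}S.
\]
Then $U(\xi)=(-\phi(|\xi|),\eps\psi(|\xi|)\xi')$, where $\phi,\psi>0$ are the radial Newtonian potentials of $\mu$ in dimensions $d$ and $d+2$. We have $\phi'(s)=-s\phi_1(s)$ and $\psi'(s)=-s\psi_1(s)$, where
\[
\phi_1(s)=s^{-d}\int_0^s\mu(r)r^{d-1}dr\ \ge\ \psi_1(s)=s^{-d-2}\int_0^s\mu(r)r^{d+1}dr>0.
\]
In particular $DU$ never vanishes. For $\nu=(\nu_1,\nu')\in W$,
\[
\nu^TDU(\xi)=(\nu_1\phi_1-\eps\psi_1\,\nu'\cdot\xi')\,\xi+\eps\psi\,(\nu',0).
\]
Solving $\nu^TDU(\xi)=0$, we find that $\ran DU(\xi)=W$ if $\xi''\ne0$. If $\xi''=0$, which is automatic when $m=d$, we find that $\ran DU(\xi)=W\cap\nu^\perp$ for the non-zero vector
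\[
\nu=\big(\eps(\psi_1|\xi|^2-\psi),\ \phi_1\xi'\big).
\]
For $|\xi|\le1$ this vector satisfies
\begin{equation}\label{fold}
\nu\cdot e\le\eps\phi_1|\xi|\le\eps|\nu|,\qquad\nu\cdot S_1(\xi)=\eps\big(\psi+(\phi_1-\psi_1)|\xi|^2\big)>0.
\end{equation}

\emph{Step 2: the source in terms of $F$.} For $\rho\in\R^{d\times d}$ and $\ran p\subset W$, consider the linear map
\[
\Lambda_p:\R\times\R^d\to W,\qquad\Lambda_p(\alpha,b)=\alpha F(p\rho)+pb.
\]
It takes values in $W$ by Lemma \ref{lem.alt}(i). Fix $\xi_0\in\bar B_1$ and let $p_0=DU(\xi_0)$. We claim that, for a suitable $\rho$, the map $\Lambda_{p_0}$ is onto and $S_1(\xi_0)=\Lambda_{p_0}(\alpha^0,b^0)$ with $\alpha^0>0$.

If $\ran p_0=W$, take $\rho=0$. Otherwise \eqref{fold} and Lemma \ref{lem.alt}(ii) give $z$ with $\ran z\subset\ran p_0$ and $\nu\cdot F(z)>0$. Write $z=p_0\rho$. Then $\Lambda_{p_0}$ is onto, and $\alpha^0=\nu\cdot S_1(\xi_0)/\nu\cdot F(z)>0$. This proves the claim.

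For $(\xi,p)$ near $(\xi_0,p_0)$ with $\ran p\subset W$, the pair
\[
(\alpha,b)=(\alpha^0,b^0)+\Lambda_p^*(\Lambda_p\Lambda_p^*)^{-1}\big(S_1(\xi)-\Lambda_p(\alpha^0,b^0)\big)
\]
is Lipschitz in $(\xi,p)$, has $\alpha>0$, and solves $\Lambda_p(\alpha,b)=S_1(\xi)$. Patch these solutions with a finite partition of unity in $\xi$, and multiply by $\mu$. We obtain $\delta>0$, matrices $\rho_1,\dots,\rho_N$, and bounded Lipschitz functions $\alpha_k(\xi,p)\ge0$ and $b(\xi,p)$, vanishing where $\mu$ does, such that
\begin{equation}\label{rep}
S(\xi)=\sum_k\alpha_k(\xi,p)F(p\rho_k)+|p|\,p\,b(\xi,p)
\end{equation}
whenever $|\xi|\le1$, $\ran p\subset W$ and $|p-DU(\xi)|\le\delta$. Here we took $\delta$ so small that $|p|$ is bounded below.

\emph{Step 3: concentration.} For $0<t\le\frac12$ define the $W$-valued function
\[
u(t,\cdot)=\int_t^1e^{(s-t)\Delta}\big[s^{-2}S(\cdot/s)\big]\,ds.
\]
It is smooth, all derivatives of $u$ are bounded for $t\ge t_0>0$, and
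\begin{equation}\label{heat}
\partial_tu+\Delta u+t^{-2}S(x/t)=0.
\end{equation}
Put $V_t(\xi)=u(t,t\xi)$. For $k=0,1,2$,
\[
D^kV_t(\xi)=\int_t^1s^{-2}(t/s)^k\big(D^ke^{(s-t)s^{-2}\Delta}S\big)(t\xi/s)\,ds.
\]
Since $d\ge3$, we have $\|D^ke^{\tau\Delta}S\|_\infty\le C(1+\tau)^{-3/2}$.

On $[2t,1]$ the integrand is bounded by $C(t/s)^ks^{-1/2}$. As $t\to0$, this part tends to zero for $k\ge1$, and locally uniformly to a constant for $k=0$. On $[t,2t]$, substitute $s=t+t^2\tau$ and put $l=1+t\tau\in[1,2]$. This part equals
\[
\int_0^{1/t}l^{-2-k}\big(D^ke^{\tau l^{-2}\Delta}S\big)(\xi/l)\,d\tau.
\]
Its integrand is bounded by $C(1+\tau)^{-3/2}$, so it converges locally uniformly to $D^kU$.

Thus $u$ is bounded, $u(t,0)$ has a limit as $t\to0$, and $V_t-V_t(0)\to U-U(0)$ in $C^2_{\rm loc}$. In particular $|Du(t,0)|\ge c/t$ for small $t$. We extend $u(t,0)$, $V_t$ and $DV_t$ to $t=0$ by continuity.

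\emph{Step 4: the driver.} On $\bar B_2$ consider the maps
\[
J_t(\xi)=\Big(e\cdot\big(V_t(\xi)-V_t(0)\big),\ \frac{e^TDV_t(\xi)}{|DV_t(\xi)|}\Big),\qquad J_0(\xi)=\Big(\phi(0)-\phi(|\xi|),\ \frac{\phi_1(|\xi|)\,\xi}{|DU(\xi)|}\Big).
\]
The first component of $J_0$ has positive radial derivative away from the origin, and the second is a positive smooth multiple of $\xi$. So $J_0$ is an injective immersion. Also $J_t\to J_0$ in $C^1(\bar B_2)$. Choose $T$ so small that, for $t\le T$, the maps $J_t$ are uniformly bi-Lipschitz and $|DV_t-DU|\le\delta$ on $\bar B_1$.

Let $\chi:\R\to[0,1]$ be smooth and compactly supported, equal to $1$ on $[-1,\phi(0)-\phi(\frac32)]$ and to $0$ on $[\phi(0)-\phi(\frac74),\infty)$. Since $\mu$ is radially non-increasing, $e\cdot V_t$ is radial and radially non-decreasing. After decreasing $T$, it follows that
\begin{equation}\label{cut}
\chi\big(e\cdot(V_t(\xi)-V_t(0))\big)=\begin{cases}1,&|\xi|\le1,\\0,&|\xi|\ge2.\end{cases}
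\end{equation}

Let $\zeta$ be one of the $\alpha_k$ or a component of $b$. Set $\zeta_t(\xi)=\zeta(\xi,DV_t(\xi))$ on $\bar B_1$, and $\zeta_t=0$ elsewhere. These functions are Lipschitz, uniformly in $t$. For $w=(w_1,w')\in\R\times\R^d$ with $|w'|\le1$, define
\[
\tilde\zeta(t,w)=\chi(w_1)\min_{|\xi|\le2}\big(\zeta_t(\xi)+M|w-J_t(\xi)|\big).
\]
This function is bounded and continuous, and Lipschitz in $w$ uniformly in $t$. It is non-negative if $\zeta$ is. For $M$ large, the minimum equals $\zeta_t(\xi)$ at $w=J_t(\xi)$. Now put $f(t,y,0)=0$ and, for $p\ne0$,
\[
f(t,y,p)=\sum_k\tilde\alpha_k(t,w)F(p\rho_k)+|p|\,p\,\tilde b(t,w),\qquad w=\Big(e\cdot(y-u(t,0)),\frac{e^Tp}{|p|}\Big).
\]
Then $f$ is continuous and belongs to $\cD(F)$. It is homogeneous of degree two in $p$ and uniformly Lipschitz in $(y,p)$ on $\{|p|=1\}$, so it satisfies \eqref{lipf}.

Since $Du(t,t\xi)=t^{-1}DV_t(\xi)$, the identities \eqref{rep} and \eqref{cut} give
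\[
f(t,u(t,x),Du(t,x))=t^{-2}S(x/t)\quad\text{on }(0,T]\times\R^d.
\]
By \eqref{heat}, $u$ solves \eqref{pde} with $a=I$ and $g=u(T,\cdot)$. By the uniqueness part of Theorem \ref{thm.exist}, a solution on $[0,T]$ would coincide with $u$ for $t>0$, and so could not have a bounded gradient. A parabolic rescaling gives an arbitrary horizon $T$.
\end{proof}

\begin{remark}
For the function $u$ just constructed and small $\eta>0$, the function $h(y)=e\cdot y+\eta|y|^2$ satisfies $(\partial_t+\Delta)h(u)\ge2\eta|Du|^2$. Thus a single strict Lyapunov inequality does not prevent blow-up, in line with \cite{Str}. This is why \eqref{HL} asks for a family which separates points.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BDS} A. Banerjee, G. D\'avila and Y. Sire, \emph{Regularity for parabolic systems with critical growth in the gradient and applications}, arXiv:2005.04004.
\bibitem{BBF} A. Bensoussan, M. Bul\'\i\v cek and J. Frehse, \emph{Existence and compactness for weak solutions to Bellman systems with critical growth}, Discrete Contin. Dyn. Syst. Ser. B 17 (2012), 1729--1750.
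\bibitem{BF} A. Bensoussan and J. Frehse, \emph{Smooth solutions of systems of quasilinear parabolic equations}, ESAIM Control Optim. Calc. Var. 8 (2002), 169--193.
\bibitem{BuF} M. Bul\'\i\v cek and J. Frehse, \emph{On nonlinear elliptic Bellman systems for a class of stochastic differential games in arbitrary dimension}, Math. Models Methods Appl. Sci. 21 (2011), 215--240.
\bibitem{Caf} L. Caffarelli, \emph{Regularity theorems for weak solutions of some nonlinear systems}, Comm. Pure Appl. Math. 35 (1982), 833--838.
\bibitem{CDY} K.-C. Chang, W.-Y. Ding and R. Ye, \emph{Finite-time blow-up of the heat flow of harmonic maps from surfaces}, J. Differential Geom. 36 (1992), 507--515.
\bibitem{Del} F. Delarue, \emph{On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case}, Stochastic Process. Appl. 99 (2002), 209--286.
\bibitem{DG} F. Delarue and G. Guatteri, \emph{Weak existence and uniqueness for forward-backward SDEs}, Stochastic Process. Appl. 116 (2006), 1712--1742.
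\bibitem{FHT} S. Fan, Y. Hu and S. Tang, \emph{Systems of quadratic BSDEs with unbounded terminal data}, arXiv:2611.29271.
\bibitem{J} J. Jackson, \emph{On quasilinear parabolic systems and FBSDEs of quadratic growth}, arXiv preprint, June 2022.
\bibitem{Kaz} N. Kazamaki, \emph{Continuous exponential martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.
\bibitem{Ken} W. S. Kendall, \emph{Probability, convexity, and harmonic maps with small image I: uniqueness and fine existence}, Proc. London Math. Soc. 61 (1990), 371--406.
\bibitem{Kru} S. N. Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. 16 (1967), 329--346.
\bibitem{Kry80} N. V. Krylov, \emph{Controlled diffusion processes}, Springer, 1980.
\bibitem{Kry08} N. V. Krylov, \emph{Lectures on elliptic and parabolic equations in Sobolev spaces}, Amer. Math. Soc., 2008.
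\bibitem{KS} N. V. Krylov and M. V. Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{Lie} G. M. Lieberman, \emph{Second order parabolic differential equations}, World Scientific, 1996.
\bibitem{MPY} J. Ma, P. Protter and J. Yong, \emph{Solving forward-backward stochastic differential equations explicitly: a four step scheme}, Probab. Theory Related Fields 98 (1994), 339--359.
\bibitem{Str} M. Struwe, \emph{A counterexample in regularity theory for parabolic systems}, Czechoslovak Math. J. 34 (1984), 183--188.
\bibitem{Ver} A. Yu. Veretennikov, \emph{On strong solutions and explicit formulas for solutions of stochastic integral equations}, Mat. Sb. 111 (1980), 434--452.
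\bibitem{XZ} H. Xing and G. \v Zitkovi\'c, \emph{A class of globally solvable Markovian quadratic BSDE systems and applications}, Ann. Probab. 46 (2018), 491--550.
\bibitem{Zha} X. Zhang, \emph{Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients}, Electron. J. Probab. 16 (2011), 1096--1116.
\end{thebibliography}

\end{document}
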